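\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\pth}[1]{\left(#1\right)}
\newcommand{\cl}{\operatorname{cl}}

\title{Colouring locally sparse graphs with few popular cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hurley and Pirot proved that $\chi_\ell(G)\le(1+o(1))\Delta/\ln\frac{\Delta}{d+1}$ when $G$ has maximum degree $\Delta$ and its neighbourhoods have average degree at most $d$. We strengthen this bound by showing that, once neighbourhoods are mildly sparse, the denominator is governed only by the number of cliques with many common neighbours. In particular, Molloy's bound $(1+o(1))\Delta/\ln\Delta$ for triangle-free graphs still holds when every edge lies in at most $\Delta^{1-\eps}$ triangles. It also holds for $K_r$-free graphs whose neighbourhoods have average degree $\Delta/(\ln\Delta)^{\omega(1)}$. These bounds are tight up to an asymptotic factor $2$, and they come with a lower bound on the number of colourings.
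\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a graph in which every vertex $v$ has a list $L(v)$ of colours. An \emph{$L$-colouring} picks a colour from each list so that adjacent vertices get different colours. The \emph{list chromatic number} $\chi_\ell(G)$ is the least $k$ for which this can be done whenever all lists have size at least $k$.

Johansson \cite{Joh96} proved that triangle-free graphs of maximum degree $\Delta$ satisfy $\chi_\ell(G)=O(\Delta/\ln\Delta)$, and Molloy \cite{Mol19} brought the leading constant down to $1$. Alon, Krivelevich, and Sudakov \cite{AKS99}, and Vu \cite{Vu02} for lists, extended Johansson's theorem to graphs with sparse neighbourhoods. The corresponding extension of Molloy's theorem is due to Hurley and Pirot \cite{HP21}: if every neighbourhood has average degree at most $d$, then
\begin{equation}\label{eq:HP}
\chi_\ell(G)\le(1+o(1))\frac{\Delta}{\ln\rho}\qquad\text{as }\rho\coloneqq\frac{\Delta}{d+1}\to\infty.
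\end{equation}

The loss from $\ln\Delta$ to $\ln\rho$ cannot be avoided in general (see \cite{DJKP21}). Take a triangle-free graph of maximum degree less than $\rho$ and independence ratio at most $(2+o(1))\ln\rho/\rho$ \cite{Bol81}, and replace each vertex by a clique of order $\Delta/\rho$. Each neighbourhood then spans at most $2\Delta^2/\rho$ edges, and the chromatic number is at least $(\frac12-o(1))\Delta/\ln\rho$. In this example the substituted cliques are \emph{popular}: their vertices have many common neighbours. Our main theorem shows that, in a mildly sparse graph, popular cliques are the only cause of the loss.

\begin{thm}\label{thm:main}
Let $r\ge2$ be an integer, let $c\coloneqq1/(500r)$, and let $\eps>0$. There exist $C$ and $\rho_0$ such that the following holds whenever $\rho_0\le\rho\le\Delta$. Let $G$ be an $n$-vertex graph of maximum degree at most $\Delta$ in which every neighbourhood spans at most $\Delta^2/f$ edges. Suppose that either
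\begin{enumerate}[\upshape(A)]
\item $f\ge\exp\pth{(\ln\rho)^{1-c}}$, and every vertex lies in at most $(\Delta/\rho)^{r-1}$ copies of $K_r$ that have more than $\Delta/f$ common neighbours; or
\item $f\ge(\ln\rho)^C$, and every vertex lies in at most $(\Delta/\rho)^{r-1}$ copies of $K_r$.
\end{enumerate}
If $|L(v)|\ge(1+\eps)\Delta/\ln\rho$ for every vertex $v$, then $G$ has at least $(\Delta/\rho)^n$ $L$-colourings.
\end{thm}

The density parameter $f$ no longer appears in the size of the lists, and it may be as small as $\rho^{o(1)}$. A first consequence is that the parameter $\rho$ in \eqref{eq:HP} can be read from cliques of any fixed order.

\begin{corollary}\label{cor:cliques}
Fix $r\ge2$, and let $\rho\le\Delta$ and $f\coloneqq\exp\pth{(\ln\rho)^{1-1/(500r)}}$. If $G$ has maximum degree at most $\Delta$, and every vertex lies in at most $\Delta^2/f$ triangles and at most $\Delta^r/\rho^{r-1}$ copies of $K_{r+1}$, then $\chi_\ell(G)\le(1+o(1))\Delta/\ln\rho$ as $\rho\to\infty$.
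\end{corollary}

\begin{proof}
By double counting, each vertex lies in at most $rf(\Delta/\rho)^{r-1}$ copies of $K_r$ with more than $\Delta/f$ common neighbours. Apply case (A) with $\rho/(rf)=\rho^{1-o(1)}$ in place of $\rho$.
\end{proof}

For $r=2$ the second count implies the first, and we recover \eqref{eq:HP} in its whole range. Taking $\rho=\Delta$ in Theorem~\ref{thm:main} gives two extensions of Molloy's theorem.

\begin{corollary}\label{cor:molloy}
Fix $r\ge3$ and $\eps>0$, and let $G$ have sufficiently large maximum degree $\Delta$. Then $\chi_\ell(G)\le(1+\eps)\Delta/\ln\Delta$ in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item every neighbourhood has maximum degree at most $\Delta\exp\pth{-(\ln\Delta)^{0.999}}$;
\item $G$ is $K_r$-free and every neighbourhood has average degree at most $\Delta/(\ln\Delta)^{C(r,\eps)}$.
\end{enumerate}
\end{corollary}

For instance, if every edge lies in at most $\Delta^{0.99}$ triangles, then \eqref{eq:HP} gives the leading constant $100$, whereas (i) gives $1$. In case (ii), \eqref{eq:HP} gives only $O(\Delta/\ln\ln\Delta)$. The example above satisfies (A), so Theorem~\ref{thm:main} is tight up to an asymptotic factor $2$. As with \eqref{eq:HP}, a leading constant below $1$ would improve the best known upper bound on the Ramsey number $R(3,k)$.

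\medskip

Let us compare this with the work that followed \cite{HP21}. The bound $(1+o(1))\Delta/\ln\Delta$ is known when $G$ excludes a fixed bipartite graph \cite{ABD23} or a fixed $K_{1,k,k}$ \cite{DT26}; in the latter paper Davies and Tan also treat neighbourhoods with few copies of $K_{k,k}$. For ordinary colouring, Deng, Tang, and Yang \cite{DTY26} obtained it when any fixed $3$-colourable graph is excluded. Neither case of Corollary~\ref{cor:molloy} excludes such a graph (when $r\ge4$), and case (i) allows cliques of order $\Delta^{1-o(1)}$.

The result closest to (i) is that of Bradshaw, Dhawan, Methuku, and Wigal \cite{BDMW25}, which builds on \cite{CJMS23}. They obtain the same bound when \emph{every} set of $k$ vertices has at most $\Delta/(\ln\Delta)^{16k}$ common neighbours. Our numerical condition is stronger, but we impose it only on adjacent pairs, so that all triangle-free graphs are covered. The result closest to (ii) is the bound $O_r(\Delta/\ln\Delta)$ for all $K_r$-free graphs, announced by OpenAI \cite{OAI26b} with an unspecified constant. Bounds in terms of local clique counts, also with unspecified constants, were given by Dhawan \cite{Dha24}.

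\medskip

In Section~\ref{sec:proof} we prove the core of Theorem~\ref{thm:main}. We use Johansson's weighted nibble (see \cite[Chapter 13]{MR02}), with an exponential update rule as in the work of Martinsson \cite{Mar25}. We add to it a move that greatly increases the weight of a sparse set and deletes its frequent neighbours. A move of this kind is used in \cite{OAI26a,OAI26b} to bound the weight of triangles by a constant multiple of the weight of edges. Here we use it to keep the weight of triangles negligible and the degrees concentrated, which is what the leading constant $1$ requires. In Section~\ref{sec:count} we complete the proof by random sparsification.

\section{Proof of the main result}\label{sec:proof}
The \emph{cover} of $(G,L)$ is the graph $H$ whose vertices, called \emph{nodes}, are the pairs $(v,x)$ with $x\in L(v)$, and in which $(v,x)$ is joined to $(v',x)$ whenever $vv'\in E(G)$. We write $L_v$ for the set of nodes of $v$. An $L$-colouring is then an independent set of $H$ with one node in each $L_v$. From now on $N(u)$ is the neighbourhood of $u$ in $H$, and $N(Q)$ is the common neighbourhood of a set $Q$. We use the Chernoff and Bernstein inequalities and the Lov\'asz Local Lemma in their standard forms.

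\begin{prop}\label{prop:core}
Let $r\ge2$, $c\coloneqq1/(500r)$, and $0<\eps\le1/100$. There is $C_0$ such that the following holds for all sufficiently large $t$. Suppose that all lists have size $q$, where $e^{(1+8\eps)t}\le q\le e^{2t}$, and that every node of $H$ has degree at most $tq$ and lies in at most $q^2/M_0^2$ triangles, where either
\begin{enumerate}[\upshape(A)]
\item $M_0=\exp(t^{1-c}/3)$ and every $r$-clique of $H$ has at most $q/M_0$ common neighbours; or
\item $M_0=t^{C_0}$ and $H$ has no $r$-clique.
\end{enumerate}
Then $G$ has an $L$-colouring.
\end{prop}

Throughout this section, $t$ is large in terms of $r$ and $\eps$.

\subsection{Three observations}
Given weights $w_u\ge0$ on the nodes, write $w(S)\coloneqq\sum_{u\in S}w_u$ and
\[Y(S)\coloneqq\{y: w(N(y)\cap S)\ge t^{-11}w(S)\}.\]
We say that $S$ is \emph{$\delta$-sparse} if $w(N(u)\cap S)\le\delta w(S)$ for all $u\in S$, and that $S$ has \emph{gain $\kappa$} if $w(N(u)\cap Y(S))\ge\kappa$ for all $u\in S$. Let $\cl(S)$ be the sum of $w_{u_1}\cdots w_{u_r}$ over the ordered $r$-cliques of $S$. The first lemma is a counting form of an argument from \cite{AEKS81}.

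\begin{lemma}\label{lem:sparse}
If $0<\delta\le1/2$ and $\cl(W)<\delta^{r^2}w(W)^r$, then $W$ has a $2\delta$-sparse subset of weight at least $\delta^rw(W)$.
\end{lemma}

\begin{proof}
Suppose not, and let $W'\subseteq W$ have weight at least $\delta^{r-1}w(W)$. The nodes $u\in W'$ with $w(N(u)\cap W')<\delta w(W')$ carry less than half the weight of $W'$, since otherwise they would form the required subset. So the other nodes of $W'$ have weight at least $\delta^rw(W)$. Starting from $W'=W$, we can therefore $r$ times choose one of these other nodes and replace $W'$ by its neighbourhood in $W'$. Summing over all choices gives $\cl(W)\ge(\delta^rw(W))^r$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $\kappa\ge1/t$, $w(U)>0$ and $w(Z)\le t^{10}$. If $w(N(u)\cap Z)\ge3\kappa$ for all $u\in U$, then some $S\subseteq U$ with $w(S)\ge t^{-11}w(U)$ has gain $\kappa$.
\end{lemma}

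\begin{proof}
Consider the bipartite graph of adjacencies between disjoint copies of $U$ and $Z$, and give the edge $uz$ weight $w_uw_z$. The total edge weight is at least $3\kappa w(U)$. Repeatedly delete a node of $U$ whose remaining neighbours weigh less than $\kappa$, or a node of $Z$ whose remaining neighbours weigh less than $t^{-11}w(U)$. This removes edge weight at most $2\kappa w(U)$, so both sides stay non-empty. Let $S$ be what remains of $U$. Every remaining $z\in Z$ satisfies $w(N(z)\cap S)\ge t^{-11}w(U)$, which gives both assertions.
\end{proof}

The factor by which we increase a weight will have a geometrically distributed logarithm. As with the random radii of Linial and Saks \cite{LS93}, a geometric variable that gets close to a threshold is very likely to pass it.

\begin{lemma}\label{lem:geom}
Let $0<\theta\le1/100$, $A\ge1$, and $\zeta=(1-\theta)^{g^*}$ for a positive integer $g^*$. Let $\xi$ equal $Ae^g$ with probability $\theta(1-\theta)^g/(Ae^g)$ for each integer $0\le g<g^*$, and $0$ otherwise. Given $a\ge0$, put $\hat\xi\coloneqq\xi\mathbf 1[a\xi\le t]$ and $\lambda\coloneqq a(1-\E\hat\xi)$. Then
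\[\E\xi=1-\zeta,\qquad\lambda\ge\zeta a,\qquad\pr{a\xi>t}\le2\theta\lambda/t,\qquad\E(a\hat\xi)^2\le2\theta t\lambda.\]
\end{lemma}

\begin{proof}
Let $h\le g^*$ be the number of values of $g$ with $aAe^g\le t$. Summing geometric series gives $\E\xi=1-\zeta$ and $\lambda=a(1-\theta)^h$. For $h\le g<g^*$ we have $aAe^g>te^{g-h}$, so $\pr{a\xi>t}\le(\theta\lambda/t)\sum_{l\ge0}e^{-l}$. For $g<h$ we have $aAe^g\le te^{g+1-h}$, so $\E(a\hat\xi)^2\le\theta t\lambda\sum_{l\ge1}(1-\theta)^{-l}e^{1-l}$. Both series are less than $2$.
\end{proof}

\subsection{The potential}
We set
\[\eta\coloneqq t^{-10},\quad B\coloneqq\frac{300r}{\eps^2},\quad j\coloneqq\lceil t^{2c}\rceil,\quad
(\theta,\sigma)\coloneqq\begin{cases}(t^{-1/10},t^{-1/8})&\text{in case (A),}\\(\eps^{16},0)&\text{in case (B).}\end{cases}\]
Let $g^*$ be the least integer such that $\zeta\coloneqq(1-\theta)^{g^*}\le t^{-5}$, and let $m\coloneqq t^{13}e^{g^*}$. Then $\zeta\ge t^{-6}$ and $t^{13}\le m\le t^{13+6/\theta}$. In case (A) this gives $\ln m\le t^{1/9}$.

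The colouring is built in stages $i=0,\dots,I\coloneqq\lceil4\ln t/\eta\rceil$. At stage $i$ we write $s\coloneqq i\eta$ and
\[t_i\coloneqq t\pth{1-(1-4\eps)\eta}^i,\qquad K_i\coloneqq\frac{B\ln M_i}{(1+s)^2},\qquad M_{i+1}\coloneqq M_ie^{-9\eta K_i}.\]
Since $\sum_i\eta/(1+i\eta)^2\le1+\eta$, we have $\ln M_i\ge e^{-20B}\ln M_0$. We take $C_0\coloneqq40e^{20B}(13+6\eps^{-16})$. At every stage, $M\coloneqq M_i$ and $K\coloneqq K_i$ then satisfy
\begin{equation}\label{eq:param}
M\ge m^{40}\ge t^{520},\qquad K\ge t^{1-2c}\ \text{ in case (A)},\qquad1/t\le K\le t^{1/3}/3\ \text{ in case (B)}.
\end{equation}

A \emph{state} consists of a partial $L$-colouring, weights $w_u\ge0$, \emph{charges} $b_u\ge0$, and numbers $\pi_{zz'}=\pi_{z'z}\in[0,1]$ with $\pi_{zz}=0$. A node is \emph{alive} if its weight is positive, and we \emph{kill} it by setting its weight to $0$. Alive nodes will always belong to uncoloured vertices and have no neighbour used by the partial colouring. The number $\pi_{zz'}$ records how independently the weights of $z$ and $z'$ have evolved so far. Define
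\begin{align*}
d_u&\coloneqq w(N(u)),&
T_u&\coloneqq\sum_{zz'\in E(H[N(u)])}w_zw_{z'}e^{-\sigma(b_z+b_{z'})},\\
X_u&\coloneqq\sum_{z,z'\in N(u)}w_zw_{z'}(1-\pi_{zz'}),&
F_u&\coloneqq\sum_{Q\ni u}\ \sum_{z_1,\dots,z_j\in N(Q)}\ \prod_lw_{z_l}\prod_{l<l'}\pi_{z_lz_{l'}}.
\end{align*}
Here $Q$ ranges over the $r$-cliques of $H$, and the sums in $X_u$ and $F_u$ are over ordered tuples with repetitions allowed. The \emph{penalty} and the \emph{potential} of $u$ at stage $i$ are
\[\Pi_u\coloneqq\frac\eps t\pth{e^{s/2}d_u+b_u}+\frac{(d_u-t_i)_+^2+X_u}{\sqrt\theta\,t^2}+M_iT_u,\qquad\Psi_u\coloneqq w_u(1-\Pi_u)-F_u.\]
Killing a node cannot decrease the potential of any other node. We will maintain the following properties.
\begin{enumerate}[({I}1)]
\item Every alive node $u$ has $\Psi_u>0$.
\item Every uncoloured vertex $v$ has $\sum_{u\in L_v}(\Psi_u)_+\ge1-2\eps-4st^{-1/4}$ and $w(L_v)\le1+st^{-1/4}$.
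\item Every alive node $u$ has $\ln(qw_u)\le\eps^2b_u+\eta\sum_{l<i}\pth{t_l+\eps^{3/2}te^{-l\eta/4}}$.
\end{enumerate}

At stage $0$ no vertex is coloured, $w_u=1/q$, $b_u=0$, and $\pi_{zz'}=1$ for $z\ne z'$. Then $d_u\le t$, $X_u\le t/q$ and $T_u\le M_0^{-2}$, so $\Pi_u\le\eps+o(1)$. Moreover $F_u\le(tq)^{r-1}M_0^{-j}=o(1/q)$ in case (A), and $F_u=0$ in case (B). So (I1)--(I3) hold.

Assume now that they hold at stage $i$, and let $u$ be alive. Then $\Pi_u<1$, so $b_u\le t/\eps$ and
\begin{equation}\label{eq:deg}
d_u\le\min\{t_i+\theta^{1/4}t,\ te^{-s/2}/\eps\}\le t_i+\eps^{3/2}te^{-s/4}\le2t.
\end{equation}
By (I3) we have $\ln(qw_u)\le\eps t+t/(1-4\eps)+5\eps^{3/2}t\le(1+7\eps)t$, and therefore
\begin{equation}\label{eq:cap}
w_u\le\omega\coloneqq e^{-\eps t}.
\end{equation}
From $MT_u<1$ we get
\begin{equation}\label{eq:tri}
\sum_{z\in N(u)}w_z\,w(N(z)\cap N(u))\le2e^{2\sigma t/\eps}/M\le M^{-1/2}.
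\end{equation}
Finally, in case (A), every $r$-clique $Q$ containing $u$ satisfies
\begin{equation}\label{eq:clique}
w(N(Q))<t^{0.99}.
\end{equation}
Indeed, suppose that $k\coloneqq w(N(Q))\ge t^{0.99}$. We have $X_u\le t^{1.95}$ and $j^2\le4t^{0.004}$. The inequality $\prod\pi_{z_lz_{l'}}\ge1-\sum(1-\pi_{z_lz_{l'}})$ then gives $F_u\ge k^j-j^2k^{j-2}X_u>1>w_u$, contrary to (I1).

\subsection{Clusters}
A \emph{cluster} is a set $S$ of alive nodes that lies in the neighbourhood of an alive node and is of one of two types:
\begin{itemize}
\item \emph{strong}: $w(S)\ge M^{-16r}$, and $S$ is $M^{-2}$-sparse with gain $\kappa_S\coloneqq K$;
\item \emph{weak} (in case (A) only): $w(S)\ge t^{-32}$, and $S$ is $M^{-1/4}$-sparse with gain $\kappa_S\coloneqq t^{1/4}$.
\end{itemize}
All the nodes of a cluster have the same colour. We fix a maximal family $\mathcal S$ of pairwise disjoint clusters, each with a designated type, and let $R$ be the set of alive nodes outside them. Thus $R$ contains no cluster.

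\begin{lemma}\label{lem:calm}
\begin{enumerate}[\upshape(a)]
\item For every alive node $u$, the nodes $z\in N(u)\cap R$ with $w(N(z)\cap N(u))\ge3K$ have total weight at most $M^{-2}$.
\item If $w(Z)\le t^{10}$, then the nodes $z\in R$ with $w(N(z)\cap Z)\ge t^{1/3}$ have total weight at most $t^{-10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part, let $U$ be the set in question, and suppose that its weight exceeds the bound. We will find a cluster in $U$. Put $\delta\coloneqq M^{-4}$.

(a) We first find $W\subseteq U$ with $w(W)\ge\delta^{r+3}w(U)$ and $\cl(W)<\delta^{r^2}w(W)^r$. In case (B) take $W=U$. In case (A) we use dependent random choice (see \cite{FS11}). Let $p\coloneqq t^{-2c}$, and choose an integer $h$ such that $\alpha\coloneqq p^h\in[\delta^{r+2},\delta^{r+1}]$. Make $h$ independent draws, each returning $y\in N(u)$ with probability $w_y/(2t)$, and a dummy node without neighbours otherwise. Let $W$ consist of the nodes of $U$ adjacent to all the draws. By \eqref{eq:param}, each node of $U$ lies in $W$ with probability at least $\alpha$. By \eqref{eq:clique}, each $r$-clique of $U$ lies in $W$ with probability at most $t^{-h/100}\le\alpha^{2r}$. So Jensen's inequality gives
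\[\E\big[w(W)^r-\delta^{-r^2}\cl(W)\big]\ge(\alpha^r-\delta^{-r^2}\alpha^{2r})\,w(U)^r\ge(1-\delta^r)\alpha^rw(U)^r\ge(\delta\alpha\,w(U))^r,\]
and some outcome $W$ is as required.

Now apply Lemma~\ref{lem:sparse} to $W$, and then Lemma~\ref{lem:gain} to the resulting subset, with $Z=N(u)$ and $\kappa=K$. We obtain a $2\delta t^{11}$-sparse set with gain $K$ and weight at least $t^{-11}\delta^{2r+3}M^{-2}\ge M^{-16r}$. This is a strong cluster.

(b) By averaging, there is an alive node $y\in Z$ such that $W\coloneqq U\cap N(y)$ has weight at least $t^{-20}$. In case (B) we have $\cl(W)=0$ and $t^{1/3}\ge3K$, so Lemmas~\ref{lem:sparse} and~\ref{lem:gain} give a strong cluster as before. In case (A), discard the nodes $z\in W$ with $w(N(z)\cap N(y))>M^{-1/3}$. By \eqref{eq:tri} they weigh at most $M^{-1/6}$, so weight at least $t^{-21}$ remains. Lemma~\ref{lem:gain} gives a subset $S$ with gain $t^{1/4}$ and $w(S)\ge t^{-32}$. Since $M^{-1/3}\le M^{-1/4}t^{-32}$, this is a weak cluster.
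\end{proof}

\subsection{The random experiment}
For alive nodes $z,z'$ let $k_{zz'}\coloneqq w(N(z)\cap N(z')\cap R)$, and for $S\in\mathcal S$ let $\beta_S\coloneqq e^{s/2}\kappa_S/4$. We perform the following experiment, in which all the random choices are independent.
\begin{enumerate}[(i)]
\item \emph{Select} each alive node $y$ with probability $1-e^{-\eta w_y}$. Put $\gamma_y\coloneqq0$ if $y$ is selected, and $\gamma_y\coloneqq e^{\eta w_y}$ otherwise.
\item For each $S\in\mathcal S$, draw $\xi_S$ as in Lemma~\ref{lem:geom}, with $A=t^{13}/w(S)$.
\item Put $\xi_u\coloneqq\xi_S$ if $u\in S\in\mathcal S$, and $\xi_u\coloneqq\prod_{y\in N(u)\cap R}\gamma_y$ if $u\in R$. Let $w'_u\coloneqq0$ if $u$ is not alive, if $u$ has a selected neighbour, or if $\xi_S\,w(N(u)\cap S)>t$ for some $S\in\mathcal S$. Otherwise let $w'_u\coloneqq w_u\xi_u$.
\item Let $b'_u\coloneqq b_u+\beta_S$ if $u\in S\in\mathcal S$. Let $\pi'_{zz'}\coloneqq0$ if $z,z'$ lie in the same member of $\mathcal S$, and $\pi'_{zz'}\coloneqq\pi_{zz'}e^{-\eta k_{zz'}}$ if $z,z'\in R$. All other values of $b$ and $\pi$ are unchanged.
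\end{enumerate}

Step (iv) is deterministic. If $\xi_S>0$, then $w'$ vanishes on $Y(S)$. We always have $\xi_Sw(S)\le m$, so $\xi_S\le M^{17r}$ if $S$ is strong and $\xi_S\le\exp(2t^{1/9})$ if $S$ is weak. Since $e^{s/2}\ge(1+s)^2/4$, it follows that
\begin{equation}\label{eq:cost}
\xi_S\le e^{\eps^2\beta_S}\ \text{ for every }S\in\mathcal S,\qquad\xi_S\le e^{\sigma\beta_S}\ \text{ if $S$ is weak}.
\end{equation}
Let $z_1,\dots,z_h\in R$, not necessarily distinct, and let $n_y$ of them be adjacent to $y$. Then
\begin{equation}\label{eq:product}
\E\prod_l\xi_{z_l}=\exp\Big(\eta\sum_{y\in R}w_y(n_y-1)_+\Big)\le\exp\Big(\eta\sum_{l<l'}k_{z_lz_{l'}}\Big).
\end{equation}
The upper bound remains true if some of the factors $\gamma_y$ are omitted.

Let $d'_u,X'_u,T'_u,F'_u,\Pi'_u,\Psi'_u$ be computed from $w',b',\pi'$, with $M_{i+1}$ in place of $M_i$ but with the old values of $s$ and $t_i$. The following first moment estimate is the main step of the proof.

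\begin{lemma}\label{lem:moment}
Every alive node $u$ satisfies $\E w'_u\le w_u$ and $\E\Psi'_u\ge\Psi_u-\eta t^{-1/4}w_u$.
\end{lemma}

\begin{proof}
The first assertion holds because $\E\xi_u\le1$. If $u$ lies in a member of $\mathcal S$, call it $S_0$ and put $\kappa\coloneqq\kappa_{S_0}$. Otherwise put $S_0\coloneqq\varnothing$ and $\kappa\coloneqq0$. For every other $S\in\mathcal S$, let $\hat\xi_S$ and $\lambda_S$ be given by Lemma~\ref{lem:geom} with $a=a_S\coloneqq w(N(u)\cap S)$. Let $\Lambda\coloneqq\sum_{S\ne S_0}\lambda_S$. We estimate the terms of $\Psi'_u$ in turn.

\smallskip\noindent\emph{The weight.}
The cluster $S_0$ cannot kill $u$, because $\xi_{S_0}w(N(u)\cap S_0)\le mM^{-1/4}<1$. The other clusters kill $u$ with probability at most $2\theta\Lambda/t$. If $u\in R$, then $\E\xi_u=1$, and a neighbour outside $R$ is selected with probability at most $\eta\sum_Sa_S\le\eta\Lambda/\zeta\le\theta\Lambda/t$. If $u\in S_0$, then $\E\xi_u=1-\zeta$, a neighbour is selected with probability at most $2\eta t$, and $\zeta+2\eta t\le\kappa t^{-3}$. In both cases these events are independent of $\xi_u$, so
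\begin{equation}\label{eq:m1}
\E w'_u\ge w_u\pth{1-3\theta\Lambda/t-\kappa t^{-3}}.
\end{equation}

\smallskip\noindent\emph{The degree and the charge.}
For alive $z\in N(u)$ define
\[\hat w_z\coloneqq\begin{cases}w_z\prod_{y\in(N(z)\cap R)\setminus N(u)}\gamma_y&\text{if }z\in R,\\w_z\hat\xi_S&\text{if }z\in S\in\mathcal S,\ S\ne S_0,\\0&\text{if }z\in S_0,\end{cases}\]
and let $\hat d\coloneqq\hat w(N(u))$. We have $\E\hat w_z\le w_z$ and $\E\hat d\le d_u-\Lambda$. The vector $\hat w$ is independent of $\xi_u$, so $\E[w'_u\phi(\hat w)]\le w_u\E\phi(\hat w)$ for every non-negative function $\phi$.

Suppose that $w'_u>0$. Then $w'_z\le\hat w_z$ for $z$ in a cluster other than $S_0$, and $w'_z\le e^{\eta k_{uz}}\hat w_z\le\hat w_z+w_zk_{uz}$ for $z\in R$. By \eqref{eq:tri},
\begin{equation}\label{eq:excess}
\sum_{z\in N(u)}(w'_z-\hat w_z)_+\le M^{-1/2}+mM^{-1/4}\le t^{-30}.
\end{equation}
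Thus $d'_u\le\hat d+t^{-30}$. If $u\in S_0$, then $w'_u>0$ also forces $w'$ to vanish on $Y(S_0)$, so $d'_u\le\hat w(N(u)\setminus Y(S_0))+t^{-30}$. Hence $\E[w'_ud'_u]\le w_u(d_u-\max\{\Lambda,\kappa\}+t^{-30})$. As $b'_u=b_u+e^{s/2}\kappa/4$ and $1\le e^{s/2}\le2t^2$, we obtain
\begin{equation}\label{eq:m2}
\E\big[w'_u(e^{s/2}d'_u+b'_u)\big]\le w_u\pth{e^{s/2}d_u+b_u-\Lambda/2-\kappa/4+t^{-27}}.
\end{equation}

\smallskip\noindent\emph{The quadratic terms.}
Let $\hat X\coloneqq\sum_{z,z'\in N(u)}\hat w_z\hat w_{z'}(1-\pi'_{zz'})$ and
\[V\coloneqq\sum_{z,z'\in N(u)\cap R}w_zw_{z'}\pth{e^{\eta k_{zz'}}-1}+\sum_{S\ne S_0}\E(a_S\hat\xi_S)^2.\]
By \eqref{eq:product}, the variance of $\hat d$ is at most $V$. The function $x\mapsto(x-t_i)_+^2$ is non-decreasing and has a $2$-Lipschitz derivative, so $\E(\hat d-t_i)_+^2\le(d_u-t_i)_+^2+V$. We also have $\E\hat X\le X_u+V$. Indeed, a pair in $R$ contributes at most $w_zw_{z'}(e^{\eta k_{zz'}}-\pi_{zz'})$, the pairs inside $S$ together contribute $\E(a_S\hat\xi_S)^2$, and for all other pairs $\hat w_z$ and $\hat w_{z'}$ are independent.

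The first sum in $V$ is at most $2\eta\sum_{y\in R}w_yk_{uy}^2$, and $\sum_yw_yk_{uy}\le4t^2$ by \eqref{eq:deg}. We split $\sum_{y\in R}w_yk_{uy}^2$ into three parts. The nodes with $k_{uy}<1/t$ contribute at most $4t$. Those with $k_{uy}\ge t^{1/3}$ contribute at most $4t^{-8}$, by Lemma~\ref{lem:calm}(b) applied to $N(u)$. The others form a set $Z$ of weight at most $4t^3$, and by Lemma~\ref{lem:calm}(b) applied to $Z$ they contribute at most
\[t^{1/3}\sum_{z\in N(u)\cap R}w_z\,w(N(z)\cap Z)\le t^{1/3}\pth{2t^{4/3}+2t^{-9}}.\]
With Lemma~\ref{lem:geom} this gives $V\le6\eta t^{5/3}+2\theta t\Lambda$. By \eqref{eq:excess}, when $w'_u>0$, passing from $\hat w$ to $w'$ increases each of the two quadratic terms by at most $2t^{-30}\hat d+t^{-60}$. Therefore
\begin{equation}\label{eq:m3}
\E\big[w'_u\big((d'_u-t_i)_+^2+X'_u\big)\big]\le w_u\pth{(d_u-t_i)_+^2+X_u+13\eta t^{5/3}+4\theta t\Lambda}.
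\end{equation}

\smallskip\noindent\emph{The triangles.}
For a node of a strong cluster, its neighbours in that cluster have $w'$-weight at most $mM^{-2}$. So the triangles $uzz'$ with two nodes in the same strong cluster contribute at most $2mM^{-2}d'_u$ to $T'_u$, and at most $6tmM^{-2}w_u$ to $\E[w'_uT'_u]$.

Consider any other triangle $uzz'$ of alive nodes. If a weak cluster $S$ contains $h\ge1$ of its nodes, then $\E\xi_S^h\le e^{(h-1)\sigma\beta_S}$ by \eqref{eq:cost}. This factor is cancelled by the new charges, since $S$ contains at least $h-1$ of $z,z'$. By \eqref{eq:product}, the contribution of the triangle to $w_uT_u$ is therefore multiplied in expectation by at most $e^{\eta k}$, where $k$ is the sum of $k_{yy'}$ over its edges $yy'$ inside $R$. This factor is always at most $2$, and it is at most $e^{9\eta K}$ unless one of those edges has $k_{yy'}\ge3K$. By Lemma~\ref{lem:calm}(a), the sum of $w_zw_{z'}$ over the triangles with such an edge is at most $4tM^{-2}$. Altogether $\E[w'_uT'_u]\le w_u(e^{9\eta K}T_u+M^{-3/2})$, so
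\begin{equation}\label{eq:m4}
M_{i+1}\E[w'_uT'_u]\le w_u\pth{M_iT_u+M^{-1/2}}.
\end{equation}

\smallskip\noindent\emph{The cliques.}
A tuple with two entries in the same cluster contributes nothing to $F'_u$. For any other tuple, the update of $\pi$ cancels the upper bound in \eqref{eq:product}. Hence $\E F'_u\le F_u$.

\smallskip
Combining this with \eqref{eq:m1}, \eqref{eq:m2}, \eqref{eq:m3} and \eqref{eq:m4}, we find that
\[\frac{\E\Psi'_u-\Psi_u}{w_u}\ge\frac\Lambda t\pth{\frac\eps2-3\theta-4\sqrt\theta}+\kappa\pth{\frac\eps{4t}-t^{-3}}-\frac{13\eta t^{-1/3}}{\sqrt\theta}-t^{-20}\ge-\eta t^{-1/4},\]
because $t^{-1/10}\le\theta\le\eps^{16}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Suppose that (I1)--(I3) hold at a stage $i<I$, and run the experiment. Colour every vertex that has a selected node with no selected neighbour, using one such node. This extends the partial colouring, and $w'$ vanishes on the neighbours of the nodes used.

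Let $w''_u\coloneqq w'_u\mathbf1[\Psi'_u>0]$. By \eqref{eq:deg} and \eqref{eq:cost}, the pair $(w',b')$ satisfies (I3) for stage $i+1$. If $\Psi'_u>0$, then $\Pi'_u<1$, so $d'_u\le2t$ and $\Psi'_u\le w'_u\le\omega$, as in \eqref{eq:deg} and \eqref{eq:cap}. We claim that, for each previously uncoloured vertex $v$, the following statements hold with probability at least $1-e^{-t^2/2}$.
\begin{enumerate}[({E}1)]
\item $\sum_{u\in L_v}(\Psi'_u)_+\ge\sum_{u\in L_v}(\Psi_u)_+-3\eta t^{-1/4}$ and $w''(L_v)\le w(L_v)+\eta t^{-1/4}$.
\item For each $u\in L_v$ with $\Psi'_u>0$, the nodes of $N(u)$ that belong to newly coloured vertices have $w''$-weight at least $(1-4\eps)\eta\,w''(N(u))-t^{-30}$.
\end{enumerate}
By Bernstein's inequality, a sum of independent variables with values in $[0,\sqrt\omega]$ and total mean at most $2t$ is within $t^{-31}$ of its mean, except with probability $e^{-t^2}$. The experiment acts independently on different colours, so (E1) follows from Lemma~\ref{lem:moment}.

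For (E2), let $u=(v,x)$ and condition on all the random choices in colour $x$. These determine $\Psi'_u$ and the values of $w''$ on $N(u)$. Assume that $\Psi'_u>0$, and write $v_z$ for the vertex of a node $z\in N(u)$. The weight in (E2) is at least $P-\sum_{x'\ne x}P_{x'}$, where
\begin{align*}
P&\coloneqq\sum_{z\in N(u)}w''_z\,\mathbf1[v_z\text{ has a selected node of a colour other than }x],\\
P_{x'}&\coloneqq\sum_{z\in N(u)}w''_z\,\mathbf1[(v_z,x')\text{ is selected and has a selected neighbour}].
\end{align*}
The terms of $P$ are independent, and $\E P\ge(1-3\eps)\eta\,w''(N(u))$ by (I2) and \eqref{eq:cap}. The variables $P_{x'}$ are independent of one another, and their total mean is at most $4t\eta^2w''(N(u))$. At most $tq^2$ of them are not identically zero. Ignoring the condition on a selected neighbour gives $\E e^{P_{x'}/\omega}\le e^{4\eta t}\le2$, so each exceeds $\sqrt\omega$ with probability at most $2e^{-1/\sqrt\omega}$. We apply Bernstein's inequality to $P$ and to $\sum_{x'}\min\{P_{x'},\sqrt\omega\}$, and take a union bound over $u$. This proves the claim.

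Join two vertices when $H$ has an edge between their nodes. This graph has maximum degree at most $tq^2=e^{O(t)}$. Every cluster lies in a neighbourhood, so (E1) and (E2) depend only on random choices at bounded distance from $v$ in this graph. By the Local Lemma, we can fix an outcome in which they hold for all $v$.

Starting from $w''$, kill the nodes of the newly coloured vertices. By (E2), every remaining node $u$ now has weighted degree at most $(1-(1-4\eps)\eta)d'_u+t^{-30}$. This decrease compensates for replacing $s$ and $t_i$ by $s+\eta$ and $t_{i+1}$: the penalty of $u$ at stage $i+1$ is at most $\Pi'_u+t^{-20}$. So its potential is at least $\Psi'_u-t^{-20}w''_u$. Finally, kill all nodes whose potential is not positive. Then (I1) and (I3) hold at stage $i+1$, and (I2) follows from (E1).

We thus reach stage $I$. There $d_u\le1/(\eps t)$ for every alive node by \eqref{eq:deg}, and $1/2\le w(L_v)\le2$ for every uncoloured vertex. Let each uncoloured vertex independently choose one of its nodes, with probability proportional to the weight. Both ends of an edge $uz$ of $H$ are chosen with probability at most $4w_uw_z$, and these probabilities sum to at most $8/(\eps t)$ over the edges meeting any given $L_v$. By the asymmetric Local Lemma, some choice avoids all these events and so completes the colouring.
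\end{proof}

\section{Sparsification and the number of colourings}\label{sec:count}
We now remove the exceptional cliques by sampling the lists, and the same sampling counts the colourings. Since $\Delta$ may be arbitrarily large in terms of $\rho$, we sample in several steps, in the spirit of \cite{AKS99,LoSu07}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After rescaling $\eps$, we may assume that $\eps\le1/100$ and that all lists have size $\lceil\mu\Delta\rceil$, where $\mu\coloneqq(1+20\eps)/\ln\rho$. Let $C\coloneqq3C_0$. The hypotheses only weaken when $f$ decreases, so we may assume that $f$ equals its lower bound. In particular $f=\rho^{o(1)}$, where asymptotic notation now refers to $\rho\to\infty$.

In case (A), call an $r$-clique of the original cover \emph{bad} if it has more than $\Delta/f$ common neighbours. In case (B), call all $r$-cliques bad. Say that an induced subgraph of the cover is \emph{$(D,a)$-good} if
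\begin{itemize}
\item each vertex has exactly $\lceil\mu D/a\rceil$ nodes;
\item each node lies in at most $aD$ edges, $aD^2/f$ triangles, and $a(D/\rho)^{r-1}$ bad cliques;
\item each $r$-clique that is not bad has at most $aD/f$ common neighbours.
\end{itemize}
The original cover is $(\Delta,1)$-good. Put $D_*\coloneqq\rho^{1-\eps}$, and suppose that we have a $(D,a)$-good cover with $D\ge\rho$ and $1\le a\le2$. If $D>\rho^{20r}$, let $D'\coloneqq\sqrt D$. Otherwise let $D'\coloneqq D_*$; this will be the last step. Set $\tau\coloneqq(D')^{-\eps/10}$ and $a'\coloneqq(1+\tau)a$.

Keep each node independently with probability $D'/D$. Call a kept node \emph{spoilt} if, among the kept nodes, it violates the second condition for $(D',a')$ or lies in a clique violating the third. We claim that a node is spoilt with probability $o(\tau)$, given that it is kept.

The edges, triangles, and bad cliques at that node form $h$-uniform hypergraphs on its at most $2D$ neighbours, with $h=1$, $2$, and $r-1$ respectively. Counting intersecting pairs of hyperedges shows that the number of surviving hyperedges has variance $O((D')^{2h-1})$. Except for the bad cliques in the last step, a violation requires a deviation of at least $\tau(D')^{h-1/10}$ from the mean, which has probability $o(\tau)$ by Chebyshev's inequality. In the last step, the expected number of surviving bad cliques at the node is at most $2\rho^{-\eps}=o(\tau)$. Finally, by Chernoff's inequality, the expected number of surviving cliques at the node that violate the third condition is at most $(2D')^{r-1}\exp(-\tau^2D'/(3f))=o(\tau)$. This proves the claim.

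Different colours behave independently. So, by Chernoff's inequality, a given vertex has fewer than $\mu D'/a'$ kept and unspoilt nodes with probability at most $e^{-\sqrt{D'}}$. These events have a dependency graph of maximum degree $D^{O(1)}=(D')^{O(r)}$. By the Local Lemma, none of them occurs with probability at least $(1-1/D')^n$. In that case the step \emph{succeeds}, and deleting spoilt and surplus nodes leaves a $(D',a')$-good cover.

Read backwards, the values of $D'$ start at $D_*$ and grow doubly exponentially. Hence the sums of $\tau$ and of $1/D'$ over all steps are $o(1)$. So $a\le1+\eps$ throughout, and all steps succeed with probability at least $2^{-n}$. The final cover then has no bad clique, because $a(D_*/\rho)^{r-1}<1$. Set
\[t\coloneqq(1-10\eps)\ln\rho,\qquad q\coloneqq\lceil(1+15\eps)D_*/\ln\rho\rceil,\]
and shorten all lists to size $q$. We have $e^{(1+8\eps)t}\le q\le e^{2t}$ and $aD_*\le tq$. Since $f\ge M_0^3$, we also have $aD_*^2/f\le q^2/M_0^2$ and $aD_*/f\le q/M_0$. By Proposition~\ref{prop:core}, the final cover contains an $L$-colouring.

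On the other hand, any fixed $L$-colouring survives all the steps with probability at most $(D_*/\Delta)^n$. The number of $L$-colourings is therefore at least $(\Delta/(2D_*))^n\ge(\Delta/\rho)^n$.
\end{proof}

\section{Discussion}

\subsection{Why mild sparsity is enough}
In the usual nibble, the weight of an edge grows at a rate equal to the weight of its common neighbourhood, which can be of order $t$. The weight of triangles can thus stop being negligible as soon as the lists have shrunk by a factor of about $f$, and this is consistent with the denominator in \eqref{eq:HP}. Outside the clusters, Lemma~\ref{lem:calm}(a) limits that rate to $O(\ln M)$, where $1/M$ is the current bound on the weight of triangles. Over the whole procedure, $\ln M$ therefore loses only a constant factor. The clusters are affordable because the logarithm of each increase in weight is small compared with the weighted degree that it removes.

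\subsection{Possible strengthenings}
The statement one would most like to have is case (A) of Theorem~\ref{thm:main} with $f$ polylogarithmic in $\rho$, or even whenever $f/\ln\rho\to\infty$. A clique of order $\lfloor\Delta/f\rfloor$ shows that $f$ must be at least of order $\ln\rho$. We have not proved this statement: we reach the polylogarithmic range only in case (B). The obstacle is that a single cluster may add weight up to $t$ to a neighbourhood, so that $X_u$ yields only the weak bound \eqref{eq:clique}.

The theorem of Hurley and Pirot also allows list sizes that depend on the individual degrees, and it extends to DP-colouring. We do not claim either refinement. In particular, our concentration estimates rely on the independence of different colours.

\end{document}
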